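\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\un}{\mathbf 1}
\newcommand{\tr}{^{\top}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Ergodicity of dissipative particle dynamics\\ in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dissipative particle dynamics, where friction and noise act only between close particles and only along the line joining them. Its ergodicity was known in dimension one at high density. We settle the question for $N$ particles in a periodic box of dimension $d\ge2$. The Gibbs measure is ergodic if and only if almost every Hamiltonian trajectory brings two particles within range of the noise, and the law of the process then converges to it in total variation from almost every state. This holds for the standard model at every density, and for general potentials above the packing density. For the standard model with $N\ge3$, the mean distance to equilibrium is $O(t^{-\alpha})$ for every $\alpha<(N-2)/6$. In a dilute system it is at least of order $t^{-(N-1)}$.
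\end{abstract}

\section{Introduction}

Dissipative particle dynamics (DPD) is a widely used model of complex fluids. It was proposed by Hoogerbrugge and Koelman \cite{HK} and given its present form by Espa\~nol and Warren \cite{EW} and Groot and Warren \cite{GW}. The particles follow Newton's equations, and each pair closer than a cutoff $r_c$ also feels a friction and a random force. These forces conserve momentum, which makes them a popular thermostat for molecular dynamics as well \cite{SDK}. The Gibbs measure is invariant, and simulations estimate its averages from one long trajectory. This presupposes that the dynamics is ergodic.

The only ergodic theorem for DPD that we know of is due to Shardlow and Yan \cite{SY}. It gives geometric convergence to a unique invariant measure for particles on a circle at large density. The physical dimensions two and three have remained open (see for example the account in \cite{LS}). The difficulty is the degeneracy of the noise. It vanishes on isolated particles, acts in one direction per pair, and conserves the angular momentum of every cluster that does not wind around the box. For the standard model in a box of side $L>Nr_c$, H\"ormander's condition therefore fails at every point of phase space. In addition, the coefficients are only Lipschitz at the cutoff and are discontinuous at collisions.

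In this paper we give a necessary and sufficient condition for ergodicity in every dimension $d\ge2$. It applies to a large class of potentials, singular and many-body ones included. We verify it for the standard model at all densities, and prove for that model a polynomial rate of convergence whose exponent grows linearly with $N$. We also show that the one-dimensional theorem cannot extend as it stands: uniqueness of the invariant measure fails at every density when $d\ge3$, and geometric rates fail at low density.

Our strategy comes from the work of Costa \cite{Costa} on a prey-predator process in which only one component is random. There, open sets are reached at all large times along ideal trajectories, a change of variable in one jump time passes from open sets to Borel sets, and a fast deterministic component is averaged out in a scaling limit. (The ergodic theorem of \cite{Costa} is the subject of an erratum. We borrow the method and use none of the results.) DPD has no fast component a priori, so we create one. The noise can give the particles an arbitrarily large speed. The positions are then fast, the potential is negligible, and the ideal trajectories are straight lines interrupted by kicks. Averaged along such a line, the noise is no longer degenerate. A change of variable in finitely many coordinates of the Brownian path then gives irreducibility, and a quantitative form of the same averaging gives the rate.

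Several other ideas are borrowed. Our criterion is analogous to the geometric control conditions for linear kinetic equations of Bernard and Salvarani \cite{BS} and Han-Kwan and L\'eautaud \cite{HL}, and the corrector of Section \ref{sec:rate} is close in spirit to the trajectorial method of \cite{DHHM}. Removing a drift by large controls is a classical device, see \cite{GHM}. Obtaining densities from shifts of the Brownian path under Lipschitz hypotheses goes back to Bouleau and Hirsch \cite{BH}. The neutral vectors below imitate those of hard ball systems \cite{SS}.

Section \ref{sec:model} presents the model and the results. Section \ref{sec:erg} proves irreducibility and the criterion for ergodicity. Section \ref{sec:rate} averages the dynamics over the positions and derives the rate of convergence. We close with a discussion in Section \ref{sec:disc}.

\section{Model and main results}\label{sec:model}

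\subsection{The particle system}

We consider $N\ge2$ particles of unit mass in $\T^d=\R^d/L\Z^d$, with $d\ge2$. We write $q_{ij}=q_i-q_j$ and $p_{ij}=p_i-p_j$. Let $r_{ij}$ be the distance between $q_i$ and $q_j$ and, if $0<r_{ij}<L/2$, let $e_{ij}$ be the unit vector along the shortest representative of $q_{ij}$. The dynamics is $dq_i=p_i\,dt$ and
\[
dp_i=-\nabla_{q_i}V(q)\,dt-\gamma\sum_{j\ne i}w(r_{ij})^2(e_{ij}\cdot p_{ij})e_{ij}\,dt+\sqrt{2\gamma/\beta}\sum_{j\ne i}w(r_{ij})e_{ij}\,dW_{ij},
\]
where the $W_{ij}=W_{ji}$, $i<j$, are independent Brownian motions and $V$ is invariant under common translations. Rescaling $t$, $p$, $V$ and $w$, we take $\gamma=\beta=1$.

Total momentum is conserved, so we work in the frame where it vanishes and identify configurations that differ by a translation. The momenta then lie in
\[
E=\Big\{p\in(\R^d)^N:\sum_ip_i=0\Big\},\qquad n=\dim E=d(N-1).
\]
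The positions lie in the flat torus $Q=(\T^d)^N/\T^d$, which is a quotient of $E$ by a lattice and has coordinates $(q_{1j})_{j\ge2}$. With $r_{\min}=\min_{i<j}r_{ij}$ and a cutoff $0<r_c<L/2$, we set
\[
Q^\circ=\{r_{\min}>0\},\qquad \Omega=\{0<r_{\min}<r_c\},\qquad \X=Q^\circ\times E .
\]
We assume throughout:
\begin{itemize}
\item $w$ is bounded and locally Lipschitz on $(0,\infty)$, positive on $(0,r_c)$, and zero on $[r_c,\infty)$;
\item $V$ is bounded below, say $V\ge0$, and has a locally Lipschitz gradient on $Q^\circ$.
\end{itemize}
Nothing more is required of $V$ near collisions, so Lennard-Jones singularities are allowed.

For $a\in\R^d$, let $\iota_{ij}a\in E$ have components $a$ at place $i$, $-a$ at place $j$, and $0$ elsewhere. Let $\sigma(q)$ be the matrix with columns $\sigma_{ij}(q)=w(r_{ij})\,\iota_{ij}e_{ij}$, $i<j$. It is bounded, locally Lipschitz on $Q^\circ$, and zero outside $\Omega$. The process $Z=(q,p)$ solves
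\begin{equation}\label{sde}
dq=p\,dt,\qquad dp=-\nabla V(q)\,dt-\sigma\sigma\tr(q)\,p\,dt+\sqrt2\,\sigma(q)\,dW .
\end{equation}
With $\nabla_p^*\Phi=p\cdot\Phi-\operatorname{div}_p\Phi$, its generator is
\begin{equation}\label{gen}
\Lc f=p\cdot\nabla_qf-\nabla V\cdot\nabla_pf-\nabla_p^*\big(\sigma\sigma\tr\nabla_pf\big).
\end{equation}
The Gibbs measure $\mu$ is the probability on $\X$ with density proportional to $e^{-V(q)-|p|^2/2}$. It is equivalent to the Lebesgue measure, which we denote by $|\cdot|$.

The \emph{standard model} \cite{GW} has $w(r)$ proportional to $(1-r/r_c)_+$ and $V=\sum_{i<j}a_{ij}(1-r_{ij}/r_c)_+^2$ with $a_{ij}\ge0$. It satisfies the following condition, which we need only for the rate:
\begin{equation}\tag{S}\label{S}
V\text{ is bounded, and }\nabla V=\sigma b\text{ for some bounded function }b .
\end{equation}

\subsection{Main results}

We write $P_t$ for the transition kernel of \eqref{sde} and $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$. Let $\I\subset\X$ be the open set of states whose \emph{Hamiltonian} trajectory, the solution of \eqref{sde} with $\sigma=0$, has its position in $\Omega$ at some time $t\ge0$. A state outside $\I$ never feels the thermostat. Our first result says that this is the only obstruction to ergodicity. Put $\pi=\mu(\,\cdot\mid\I)$.

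\begin{theorem}\label{thm:main}
Let $d\ge2$ and $N\ge2$.
\begin{enumerate}
\item[(i)] The measure $\pi$ is invariant and ergodic, and $\|P_t(z,\cdot)-\pi\|\to0$ as $t\to\infty$ for almost every $z\in\I$.
\item[(ii)] The Gibbs measure $\mu$ is ergodic if and only if $\mu(\I)=1$.
\item[(iii)] We have $\mu(\I)=1$, and so $\pi=\mu$, in each of the following cases:
\begin{enumerate}
\item[(a)] $\nabla V=0$ outside $\Omega$, and the density is arbitrary;
\item[(b)] $V$ is arbitrary, and $\T^d$ does not contain $N$ disjoint open balls of diameter $r_c$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (a) contains the standard model. For $d=3$, case (b) holds as soon as $Nr_c^3/L^3>6/\pi\approx1.91$, and simulations commonly use the value $3$. Some hypothesis is needed: if $V$ has a strict local minimum with $r_{\min}>r_c$, conservation of energy gives $\mu(\I)<1$.

Our second result concerns the mean distance to equilibrium
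\[
\Delta(t)=\int\|P_t(z,\cdot)-\pi\|\,\pi(dz).
\]

\begin{theorem}\label{thm:rate}
Assume \eqref{S}, so that $\pi=\mu$.
\begin{enumerate}
\item[(i)] If $N\ge3$ and $\alpha<(N-2)/6$, there is $C$ such that $\Delta(t)\le Ct^{-\alpha}$ for all $t\ge1$.
\item[(ii)] If $Nr_c<L$, there is $c>0$ such that $\Delta(t)\ge ct^{-(N-1)}$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

Here and below, constants may depend on all the parameters of the model.

\begin{rem}\label{rem:flat}
The words ``almost every'' cannot be removed, at any density. In the standard model, consider the states where all particles have the same last coordinate and no momentum in that direction. They form a null set that the process cannot leave. For $d\ge3$ this set carries a second invariant probability, the Gibbs measure of the model in dimension $d-1$.
\end{rem}

\subsection{Construction and first properties}

The coefficients of \eqref{sde} are locally Lipschitz on $\X$ and grow linearly in $p$. There is thus a unique solution until the first time $r_{\min}$ approaches $0$, after which we send the process to a cemetery state. Solutions depend continuously in probability on the initial state before that time. Hence $(t,z)\mapsto P_t(z,U)$ is lower semicontinuous for every open $U\subset\X$.

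\begin{prop}\label{prop:first}
From almost every initial state the process almost surely lives forever. Under $\Pro_\mu$ it is stationary, and $(q_{t-s},-p_{t-s})_{s\le t}$ has the same law as $(q_s,p_s)_{s\le t}$. The measure $\pi$ is also invariant.
\end{prop}

\begin{proof}
If $V$ and $\sigma$ are smooth on all of $Q$, stationarity and reversal are classical. Indeed, in $L^2(\mu)$ the Hamiltonian part of \eqref{gen} is antisymmetric and changes sign under $p\mapsto-p$, while the last term is symmetric and does not change. Both properties extend to Lipschitz $\nabla V$ and $\sigma$ by mollification.

In general, multiply $V$ and $\sigma$ by a smooth function with values in $[0,1]$ that equals $1$ on $\{r_{\min}\ge\delta\}$ and vanishes near the collisions. The densities of the modified Gibbs measures are bounded by $Ce^{-|p|^2/2}$ and converge in $L^1$ to that of $\mu$ as $\delta\to0$. Take a smooth $\eta\ge0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $f=\sum_{i<j}\eta(r_{ij}/\delta)$. For the stationary modified process,
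\[
\Pro\Big(\inf_{s\le t}r_{\min}(q_s)\le\delta\Big)\le\E f(q_0)+t\,\E\big(|p_0|\,|\nabla f(q_0)|\big)\le C(\delta^d+t\delta^{d-1}).
\]
This tends to $0$ because $d\ge2$. The two dynamics agree while $r_{\min}>\delta$, so the modified path laws on $[0,t]$ converge in total variation to $\Pro_\mu$. The first assertions follow.

From $z\notin\I$ the Hamiltonian trajectory solves \eqref{sde} and stays in $\I^c$. Hence $(\un_{\I^c}\mu)P_t$ is carried by $\I^c$, is at most $\mu$, and has mass $\mu(\I^c)$. It equals $\un_{\I^c}\mu$, and so $\un_\I\mu$ is invariant too.
\end{proof}

\section{Ergodic properties}\label{sec:erg}

We first study a deterministic control system. We then show that the process follows its trajectories at high speed, and conclude by coupling.

\subsection{Definitions and known results}

The \emph{free flight} on $Q\times E$ is $\varphi_s(q,v)=(q+sv,v)$. A vector $v\in E$ is \emph{nonresonant} if $l\cdot v\ne0$ for every nonzero $l$ in the dual lattice of $Q$. Almost every $v$ is nonresonant, and by Kronecker's theorem every half-line $q+\R_+v$ is then dense in $Q$. Likewise, half-lines of $\T^d$ are dense when their direction has rationally independent coordinates. Since the collisions have codimension $d\ge2$, almost every half-line of $Q$ stays in $Q^\circ$.

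We use two facts about a continuous map $F$ defined near the closed ball $\bar B_r\subset\R^k$ of radius $r$ centred at $0$.

\begin{thmx}[Brouwer]\label{thA}
If $|F(\theta)-y-\theta|\le r/2$ on $\bar B_r$, then $F(\bar B_r)$ contains the ball $B(y,r/2)$.
\end{thmx}

To see this, take $|\xi|<r/2$ and a fixed point of $\theta\mapsto\xi-(F(\theta)-y-\theta)$.

\begin{thmx}[Marcus and Mizel \cite{MM}]\label{thB}
If $F$ has values in $\R^k$ and belongs to the Sobolev space $W^{1,m}$ with $m>k$, then $|F(A)|\le\int_A|\det\nabla F|$ for every Borel set $A\subset\bar B_r$.
\end{thmx}

\subsection{Ideal trajectories}

An \emph{ideal trajectory} is a solution, staying in $\X$, of
\begin{equation}\label{ideal}
\dot x=v,\qquad \dot v=\sigma(x)u(s),
\end{equation}
where $u$ is a bounded measurable control. Neither the potential nor the friction appears. A constant control of size $1/\tau$ on one pair during a time $\tau\to0$ produces in the limit any \emph{kick} $(q,v)\mapsto(q,v+c\,\sigma_{ij}(q))$, $c\in\R$.

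Let $(q,v)$ be a state with $q+sv\in Q^\circ$ for $0\le s\le T$. A pair $(a,b)\in E\times E$ is \emph{neutral} on $[0,T]$ if
\[
\sigma(q+sv)\tr(a+sb)=0\qquad\text{for all }s\in[0,T].
\]
The state is \emph{regular at time $T$} if only $(0,0)$ is neutral, and \emph{regular} if this holds for some $T$. Regularity at time $T$ means that the quadratic form $\int_0^T|\sigma(q+sv)\tr(a+sb)|^2ds$ is positive definite, so it is an open condition.

\begin{lemma}\label{lem:reg}
Suppose that $q+\R_+v\subset Q^\circ$ and that, for some $i$ and every $j\ne i$, the vector $v_{ij}$ has rationally independent coordinates. Then $(q,v)$ is regular at all large times.
\end{lemma}

\begin{proof}
The spaces of neutral pairs decrease with $T$, so it suffices to consider a pair $(a,b)$ neutral for all $T$. Fix $j\ne i$ and a unit vector $e$. There are times $s_k\to\infty$ with $q_{ij}+s_kv_{ij}\to r_ce/2$ in $\T^d$. At these times $w(r_{ij})>0$, so $e_{ij}\cdot(a_{ij}+s_kb_{ij})=0$, and $e_{ij}\to e$. Dividing by $s_k$ gives $e\cdot b_{ij}=0$. As $e$ is arbitrary, $b_{ij}=0$, and the same identity then gives $a_{ij}=0$. Thus all components of $a$ are equal, and so are those of $b$. Since $a,b\in E$, both vanish.
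\end{proof}

\begin{lemma}\label{lem:local}
Let $y_*$ be regular at time $T$, and put $y^T=\varphi_T(y_*)$. There is a family of continuous controls $u_\theta$, linear in $\theta\in E\times E$, with the following property for all small $r$. If $|\theta|\le r$ and $|y-y_*|\le r^2$, the solution of \eqref{ideal} from $y$ with control $u_\theta$ stays within $Cr$ of the free flight of $y_*$, and its value $F(\theta)$ at time $T$ satisfies
\[
|F(\theta)-y^T-\theta|\le r/4 .
\]
\end{lemma}

\begin{proof}
Write $y_*=(q,v)$ and $\sigma_s=\sigma(q+sv)$. The linear map
\[
u\mapsto\int_0^T\big((T-s)\sigma_su(s),\ \sigma_su(s)\big)\,ds
\]
sends continuous controls onto $E\times E$, because a vector orthogonal to its range gives a neutral pair. Let $\theta\mapsto u_\theta$ be a right inverse. The controlled trajectory differs from the free flight of $y_*$ by $O(|\theta|+|y-y_*|)$. Since $\sigma$ is Lipschitz near that segment, the integral form of \eqref{ideal} gives $F(\theta)=y^T+\theta+O(r^2)$.
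\end{proof}

\begin{prop}\label{prop:dense}
Every nonempty open subset of $\X$ is reached by an ideal trajectory
\begin{enumerate}
\item[(i)] from every regular state;
\item[(ii)] from $(q,0)$, for almost every $q\in\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\mathcal A$ be the interior of the set reached from a regular state. It is nonempty by Lemma \ref{lem:local} and Theorem \ref{thA}. For a fixed control, the solution map of \eqref{ideal} is a homeomorphism between open sets, so ideal trajectories starting in $\mathcal A$ stay in $\mathcal A$. Let $\bar{\mathcal A}$ be the closure in $Q\times E$. It is stable under kicks at points of $\X$. It is also stable under $\varphi_s$, $s\ge0$, because almost every free flight avoids the collisions.

Consider the closed set $\Sigma=\{v:Q\times\{v\}\subset\bar{\mathcal A}\}$. By Kronecker's theorem, it contains every nonresonant $v$ such that $(q,v)\in\bar{\mathcal A}$ for some $q$. In particular it contains a nonresonant vector.

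Let $v\in\Sigma$ be nonresonant, $j\ge2$ and $a\in\R^d$. Choose $q\in Q^\circ$ with $r_{1j}<r_c$ and $e_{1j}$ parallel to $a$. A kick gives $(q,v+c\,\iota_{1j}a)\in\bar{\mathcal A}$ for all $c$. This velocity is nonresonant for all but countably many $c$, and then belongs to $\Sigma$. Repeating the argument for $j=2,\dots,N$, we find $v+\sum_jc_j\iota_{1j}a_j\in\Sigma$ for arbitrary $a_j$ and for some $c_j$ as close to $1$ as we wish. The sums $\sum_j\iota_{1j}a_j$ fill $E$, so $\Sigma=E$ and $\mathcal A$ is dense.

(ii) Relabel the particles so that $r_{12}<r_c$, and put $e=e_{12}$ and $v=\iota_{12}e$. Then $v_{12}=2e$ and $v_{1j}=e$ for $j\ge3$. For almost every $q$, the vector $e$ has rationally independent coordinates. In that case particles $1$ and $2$ never collide along $q+\R_+v$, because $(r_{12}+2s)e\notin L\Z^d$. Given $q_{12}$, one of them hits a particle $j\ge3$ only if $q_{1j}$ lies on a countable union of lines. So $(q,v)$ is regular for almost every $q$, by Lemma \ref{lem:reg}. It is obtained from $(q,0)$ by a kick, and regularity is an open condition. Hence an ideal trajectory leads from $(q,0)$ to a regular state, and (i) applies.
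\end{proof}

\subsection{Irreducibility}

For $\lambda>0$ let $S_\lambda(q,v)=(q,\lambda v)$. The rescaled process $S_\lambda^{-1}Z_{s/\lambda}$ solves, with $u=0$ and a new Brownian motion, the equation
\begin{equation}\label{fast}
dx=v\,ds,\qquad dv=\big(\sigma u(s)-\lambda^{-1}\sigma\sigma\tr v-\lambda^{-2}\nabla V\big)ds+\sqrt2\,\lambda^{-3/2}\sigma\,dW .
\end{equation}
For $\lambda=\infty$ this is \eqref{ideal}.

Given an ideal trajectory on $[0,T]$, lift it to $E\times E$ and choose a compact neighbourhood $\mathcal N$ of its range that contains no collision. Modify $\sigma$, $\sigma\sigma\tr v$ and $\nabla V$ outside $\mathcal N$ so that they become bounded and Lipschitz. Let $Y^{\lambda,u,y}$ be the solution of the modified equation \eqref{fast} from $y$. For $m\ge2$, $\lambda\in[1,\infty]$ and controls bounded by a fixed constant, the Burkholder and Gronwall inequalities give
\begin{align}
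\Big\|\sup_{s\le T}|Y^{\lambda,u,y}_s-Y^{\infty,u,y'}_s|\Big\|_{L^m}&\le C\big(\lambda^{-1}+|y-y'|\big),\label{est1}\\
\Big\|\sup_{s\le T}|Y^{\lambda,u,y}_s-Y^{\lambda,u',y}_s|\Big\|_{L^m}&\le C\sup_{s\le T}|u(s)-u'(s)|.\label{est2}
\end{align}
For finite $\lambda$, adding the control amounts to shifting $W$ by $2^{-1/2}\lambda^{3/2}\int_0^\cdot u$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give, for every Borel set of paths $\mathcal E$,
\begin{equation}\label{CM}
\Pro(Y^{\lambda,u,y}\in\mathcal E)^2\le C_\lambda\,\Pro(Y^{\lambda,0,y}\in\mathcal E).
\end{equation}
As long as it stays in $\mathcal N$, the process $Y^{\lambda,0,y}$ is the true rescaled process.

\begin{lemma}\label{lem:follow}
Suppose that an ideal trajectory leads from $y_*$ into an open set $U$ in time $T$. Then $P_{T/\lambda}(S_\lambda y,S_\lambda U)>0$ for all $y$ in a neighbourhood of $y_*$ and all $\lambda$ above a threshold independent of $y$.
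\end{lemma}

\begin{proof}
By \eqref{est1}, the controlled process stays in $\mathcal N$ and ends in $U$ with probability at least $1/2$. Apply \eqref{CM} to this event.
\end{proof}

The next lemma passes from open sets to Borel sets. It does not require the coefficients to be differentiable.

\begin{lemma}\label{lem:density}
Let $y_*$, $T$ and $y^T$ be as in Lemma \ref{lem:local}, and let $r$ be small. For every large $\lambda$ there is $c_\lambda>0$ such that
\[
P_{T/\lambda}(S_\lambda y,S_\lambda A)\ge c_\lambda\,|A\cap B(y^T,r/2)|^4
\]
for all Borel sets $A$ and all $y$ with $|y-y_*|\le r^2$.
\end{lemma}

\begin{proof}
We use the construction above around the free flight of $y_*$, with $m=4n$. The parameter $\theta$ has dimension $2n$, and all estimates are uniform in $y$.

Let $D(\theta)=Y^{\lambda,u_\theta,y}-Y^{\infty,u_\theta,y}$ for $|\theta|\le1$, viewed as an element of the space of continuous paths. By \eqref{est1} and \eqref{est2}, $\|D(\theta)\|_{L^m}\le C/\lambda$ and
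\[
\|D(\theta)-D(\theta')\|_{L^m}\le C\min(\lambda^{-1},|\theta-\theta'|)\le C\lambda^{-1/4}|\theta-\theta'|^{3/4}.
\]
Since $3m/4>2n$, Kolmogorov's criterion gives a version that is continuous in $\theta$, with $\sup_\theta|D(\theta)|$ of order $\lambda^{-1/4}$ in $L^m$.

Put $F(\theta)=Y^{\lambda,u_\theta,y}_T$. By \eqref{est2}, its difference quotients are bounded in $L^m(\Pro\otimes d\theta)$. Thus $F\in W^{1,m}$ almost surely near $\bar B_r$, and $\E\int_{\bar B_r}|\nabla F|^m\le C$. Together with Lemma \ref{lem:local}, this shows that for large $\lambda$ the following hold with probability at least $1/2$:
\begin{itemize}
\item all the paths $Y^{\lambda,u_\theta,y}$, $\theta\in\bar B_r$, stay in $\mathcal N$;
\item $|F(\theta)-y^T-\theta|\le r/2$ on $\bar B_r$;
\item $\int_{\bar B_r}|\nabla F|^{4n}\le C'$.
\end{itemize}
On this event let $A'=\{\theta\in\bar B_r:F(\theta)\in A\}$. Theorems \ref{thA} and \ref{thB} give
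\[
|A\cap B(y^T,r/2)|\le|F(A')|\le\int_{A'}|\nabla F|^{2n}\le(C'|A'|)^{1/2}.
\]
By Fubini's theorem there is a deterministic $\theta$ for which $Y^{\lambda,u_\theta,y}$ stays in $\mathcal N$ and ends in $A$ with probability at least $c|A\cap B(y^T,r/2)|^2$. We conclude with \eqref{CM}.
\end{proof}

\begin{theorem}\label{thm:irr}
There are an open set $\G\subset\X$ with $\pi(\G)=1$ and a nonempty bounded open set $B\subset\X$ with the following property. For every compact $K\subset\G$ there are $T_0,c>0$ such that
\[
P_t(z,A)\ge c\,|A\cap B|^4\qquad\text{for all }z\in K,\ t\in[T_0,2T_0]\text{ and Borel }A.
\]
\end{theorem}

\begin{proof}
We say that an open set $U$ is accessible from $z$ if $P_t(z,U)>0$ for some $t$. By lower semicontinuity, $t$ may be taken rational.

\smallskip\noindent\textsc{Step 1: a common target.}
Choose $y_*$ with nonresonant velocity and no collision on its half-line. By Lemma \ref{lem:reg} there is $T$ such that $y_*$ is regular at time $T$ and $y^T\in\Omega\times E$. Let $U_*=B(y_*,r^2)$. Take $r$ so small that Lemma \ref{lem:density} applies, that $B(y^T,r/2)\subset\Omega\times E$, and that the closure of $U_*$ consists of regular states.

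By Proposition \ref{prop:dense}(i), every point of this closure can be steered into $S_{1/2}U_*$. By Lemma \ref{lem:follow} and compactness, there is $\lambda_1$ such that $S_{\lambda/2}U_*$ is accessible from every point of $S_\lambda U_*$ whenever $\lambda\ge\lambda_1$. We take $\lambda_1$ large enough for Lemma \ref{lem:density}, and set
\[
U=S_{\lambda_1}U_*,\qquad B=S_{\lambda_1}B(y^T,r/2),\qquad t_1=T/\lambda_1 .
\]
Then
\begin{equation}\label{minor}
P_{t_1}(z,A)\ge c\,|A\cap B|^4\qquad\text{for all }z\in U .
\end{equation}
Let $\G$ be the open set of states from which $U$ is accessible. By the Markov property, $P_t(z,\G)=0$ for all $t$ if $z\notin\G$. By induction, $\G$ contains $S_{2^k\lambda_1}U_*$ for every $k\ge0$.

\smallskip\noindent\textsc{Step 2: $\G$ contains almost all of $\I$.}
Let $q\in\Omega$ be as in Proposition \ref{prop:dense}(ii), and let $p$ be arbitrary. Since $S_\lambda^{-1}(q,p)\to(q,0)$, Lemma \ref{lem:follow} shows that $S_\lambda U_*$ is accessible from $(q,p)$ for all large $\lambda$. Taking $\lambda=2^k\lambda_1$ gives $(q,p)\in\G$. Hence $(\Omega\times E)\setminus\G$ is a null set.

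By stationarity, from almost every state the process almost surely avoids this null set at rational times. From $z\notin\G$ it also avoids $\G$ at these times. By continuity of paths, for almost every $z\notin\G$ it never enters the open set $\Omega\times E$. It is then the Hamiltonian trajectory of $z$, so $z\notin\I$.

\smallskip\noindent\textsc{Step 3: all large times.}
Since $B\subset\Omega\times E$, almost all of $B$ lies in $\G$. So $\int_BP_s(z,U)\,dz>0$ for some $s$, and by lower semicontinuity for all $s$ in an open interval. For such $s$, \eqref{minor} gives $P_{t_1+s}(z,U)>0$ for every $z\in U$. The set of times $t$ such that $P_t(\cdot,U)>0$ on $U$ is stable under addition and contains an interval, so it contains a half-line.

The compact set $K$ is covered by finitely many of the open sets $\{P_s(\cdot,U)>0\}$. Hence there is $t_2$ such that $P_t(z,U)>0$ for all $z\in K$ and $t\ge t_2$. Put $T_0=t_1+t_2$. The lower semicontinuous function $P_t(z,U)$ has a positive minimum over $t\in[t_2,2T_0]$ and $z\in K$. The Markov property and \eqref{minor} finish the proof.
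\end{proof}

\subsection{Convergence in total variation}

It remains to control the fraction of time spent outside a compact set $K$,
\[
J_K(t)=\frac1t\int_0^t\un_{K^c}(Z_s)\,ds .
\]

\begin{prop}\label{prop:coupling}
Let $K$ and $T_0$ be as in Theorem \ref{thm:irr}. There is $c>0$ such that, for every integer $m\ge1$,
\[
\Delta(2mT_0)\le2\,\Pro_\pi\big(J_K(2mT_0)>1/32\big)+3e^{-cm}.
\]
\end{prop}

\begin{proof}
Let $\rho(z)=1-T_0^{-1}\int_0^{T_0}P_s(z,K)\,ds$ and $K'=\{\rho\le1/2\}$. Apply the Markov property at time $s$ and average over $s\in[0,T_0]$. Theorem \ref{thm:irr} then gives $\varepsilon>0$ such that $P_{2T_0}(z,A)\ge\varepsilon$ whenever $z\in K'$ and $|A\cap B|\ge|B|/2$. For every $A$, either $A$ or its complement satisfies this condition. Therefore
\[
\|P_{2T_0}(z,\cdot)-P_{2T_0}(z',\cdot)\|\le1-\varepsilon\qquad\text{for }z,z'\in K' .
\]

Put $\rho_k=\rho(Z_{2kT_0})$ and $\xi_k=T_0^{-1}\int_0^{T_0}\un_{K^c}(Z_{2kT_0+s})\,ds$. The $\rho_k-\xi_k$ are martingale differences bounded by $1$. By Azuma's inequality, $\sum_{k<m}(\rho_k-\xi_k)\le m/16$ outside an event of probability $e^{-m/512}$. If moreover $J_K(2mT_0)\le1/32$, then $\sum_{k<m}\xi_k\le m/16$ and $\sum_{k<m}\rho_k\le m/8$. In that case $Z_{2kT_0}\notin K'$ for at most $m/4$ indices $k<m$.

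Start two copies of the skeleton $(Z_{2kT_0})_k$ from $\pi\otimes\pi$, and couple them maximally at each step. If each copy is outside $K'$ at most $m/4$ times, they are both in $K'$ at least $m/2$ times. At each such time they merge with conditional probability at least $\varepsilon$. So the probability that they differ at step $m$ is at most
\[
2\,\Pro_\pi\big(J_K(2mT_0)>1/32\big)+2e^{-m/512}+(1-\varepsilon)^{m/2},
\]
and this probability bounds $\Delta(2mT_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Suppose that $0<\pi(A)<1$ and that $P_t\un_A=\un_A$ holds $\pi$-almost everywhere for each $t$. Exchanging $A$ and $A^c$ if necessary, we have $|A\cap B|>0$. Choose a compact $K\subset\G$ with $\pi(K\setminus A)>0$. Theorem \ref{thm:irr} gives $P_{T_0}(z,A)>0$ on $K\setminus A$, a contradiction. Thus $\pi$ is ergodic.

Now choose a compact $K\subset\G$ with $\pi(K^c)<1/32$. By Birkhoff's theorem and Proposition \ref{prop:coupling}, $\Delta(2mT_0)\to0$. Since $\|P_t(z,\cdot)-\pi\|$ is nonincreasing in $t$, it tends to $0$ for $\pi$-almost every $z$.

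(ii) The set $\I$ is invariant and has positive measure, so this follows from (i).

(iii) In case (a), a Hamiltonian trajectory that avoids $\Omega$ is a half-line which is not dense, so its momentum is resonant. In case (b), $\Omega=Q^\circ$.
\end{proof}

\begin{rem}
Convergence also holds from explicit states. Suppose that the columns of $\sigma(q)$ span $E$ and that the coefficients are smooth near $q$. By H\"ormander's theorem, the process started at $z=(q,p)$ and killed on leaving a small neighbourhood of $z$ has a density. So $P_s(z,\cdot)$ is absolutely continuous and carried by $\I$, up to a mass that vanishes as $s\to0$. Theorem \ref{thm:main} then gives $\|P_t(z,\cdot)-\pi\|\to0$ for every $p$.
\end{rem}

\section{Averaging over the positions}\label{sec:rate}

In this section we assume \eqref{S} and replace Birkhoff's theorem by a quantitative bound. Let $\mu_0$ be the Gibbs measure for $V=0$. It is preserved by the free flight, and $d\mu/d\mu_0$ is bounded above and below. The adjoint of the gradient in $L^2(\mu_0)$ acts on vector fields $X=(X^q,X^p)$ by $\nabla^*X=-\operatorname{div}_qX^q+\nabla_p^*X^p$.

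\subsection{Construction of a corrector}

We work with a smooth version of $\sigma\sigma\tr$. Choose $\chi\in C_c^\infty((0,r_c))$, $\chi\ge0$, such that the matrix $\mathsf m(x)=\chi(|x|)\,xx\tr/|x|^2$ has mean the identity over $\T^d$. Set
\[
M(q)=\sum_{i<j}\iota_{ij}\,\mathsf m(q_{ij})\,\iota_{ij}\tr .
\]
This matrix is smooth on $Q$. Since $w$ is bounded below on the support of $\chi$, every vector $M\xi$ can be written $\sigma\phi$ with $|\phi|\le C|\xi|$.

We say that a family of smooth functions on $Q\times E$, indexed by $T\ge1$, has \emph{order $a$} if each partial derivative involving $j$ differentiations in $p$ is bounded by $C(1+|p|)^CT^{a+j}$. Here $C$ may depend on the derivative but not on $T$. Composition with $\varphi_s$ preserves the order, uniformly in $|s|\le T$.

\begin{prop}\label{prop:corr}
Let $G\in C_c^\infty(Q\times E)$. For $T\ge1$ we can write
\[
G-\mu_0(G)=\nabla_p^*(M\xi)+p\cdot\nabla_q\psi+R,
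\]
where $\xi$ has order $0$, $\psi$ has order $2$, and $\|R\|_{L^1(\mu_0)}\le CT^{2-N}$.
\end{prop}

\begin{proof}
\textsc{Step 1: the averaged noise.}
Let $\Gamma_T(q,p)$ be the symmetric operator on $E\times E$ with quadratic form
\[
(a,b)\mapsto\int_0^1(a+sb)\cdot M(q+sTp)(a+sb)\,ds .
\]
It has order $0$, and the form is a sum of nonnegative terms indexed by the pairs $ij$. Expand $\mathsf m$ in its absolutely convergent Fourier series, with frequencies $l\in(2\pi/L)\Z^d$. In the term of the pair $ij$, the mode $l=0$ contributes at least $c_0(|a_{ij}|^2+|b_{ij}|^2)$. By an integration by parts, a mode $l\ne0$ contributes in absolute value at most
\[
C|\hat{\mathsf m}_l|\min\big(1,|T\,l\cdot p_{ij}|^{-1}\big)\big(|a_{ij}|^2+|b_{ij}|^2\big).
\]
Hence there are a finite set $\mathcal F$ of nonzero frequencies and a number $\kappa>0$ such that the term of the pair $ij$ is at least $\frac{c_0}2(|a_{ij}|^2+|b_{ij}|^2)$ whenever $|T\,l\cdot p_{ij}|>\kappa$ for all $l\in\mathcal F$.

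For $\rho>0$, let $D_\rho$ be the set of $v\in E$ such that the pairs $ij$ with $\min_{l\in\mathcal F}|l\cdot v_{ij}|>\rho$ form a connected graph on $\{1,\dots,N\}$. The differences along a spanning tree are linear coordinates on $E$. Therefore
\begin{equation}\label{gram}
\Gamma_T(q,p)\ge c>0\qquad\text{for all }q,\text{ whenever }Tp\in D_\kappa .
\end{equation}
If $Tp\notin D_{2\kappa}$, the particles split into two nonempty groups such that $\min_{l\in\mathcal F}|l\cdot p_{ij}|\le2\kappa/T$ for every pair joining the groups. These pairs contain a spanning tree. Integrating in the $N-1$ coordinates $p_{ij}$ of that tree, and summing over trees, we obtain
\begin{equation}\label{bad}
\int(1+|p|)\,\un_{\{Tp\notin D_{2\kappa}\}}\,d\mu_0\le CT^{1-N}.
\end{equation}
Mollify the indicator of $D_{3\kappa/2}$ at a small fixed scale and evaluate it at $Tp$. This gives a function $\Theta(p)$ of order $0$ which equals $1$ when $Tp\in D_{2\kappa}$ and has its support in $\{Tp\in D_\kappa\}$.

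\smallskip\noindent\textsc{Step 2: $G$ as a divergence.}
Let $\mathcal H_t$ be the product of the heat semigroup on $Q$ and the Ornstein--Uhlenbeck semigroup on $E$. Its generator is $-\nabla^*\nabla$, and every derivative of $\mathcal H_tG$ of positive order decays exponentially in the supremum norm. So $X=\int_0^\infty\nabla\mathcal H_tG\,dt$ is bounded with all its derivatives, and $G-\mu_0(G)=\nabla^*X$. We put $R=\nabla^*((1-\Theta)X)$. Then $|R|\le CT(1+|p|)\un_{\{Tp\notin D_{2\kappa}\}}$, and \eqref{bad} gives the bound on $R$.

\smallskip\noindent\textsc{Step 3: $\Theta X$ as an average of kicks.}
By \eqref{gram}, the pair $(a,b)=\Theta\,\Gamma_T^{-1}(X^p,-X^q/T)$ has order $0$. For $s\in[0,T]$ set $\xi_s=a+sb/T$ and $\eta_s=M(q+sp)\xi_s$. The definition of $\Gamma_T$ gives
\[
\Theta X=\frac1T\int_0^T(-s\eta_s,\eta_s)\,ds .
\]
For a test function $f$, the derivative of $f\circ\varphi_s$ in the direction $(-s\eta_s,\eta_s)$ is $\eta_s\cdot(\nabla_pf)\circ\varphi_s$. Since $\varphi_s$ preserves $\mu_0$, it follows by duality that
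\[
\nabla^*(-s\eta_s,\eta_s)=h_s\circ\varphi_s,\qquad\text{where}\quad h_s=\nabla_p^*\big(M\,(\xi_s\circ\varphi_{-s})\big).
\]
The function $h_s$ has order $1$, uniformly in $s$, and $h_s\circ\varphi_s=h_s+p\cdot\nabla_q\int_0^sh_s\circ\varphi_{s'}\,ds'$. The proposition follows with
\[
\xi=\frac1T\int_0^T\xi_s\circ\varphi_{-s}\,ds,\qquad \psi=\frac1T\int_0^T\!\!\int_0^sh_s\circ\varphi_{s'}\,ds'\,ds .\qedhere
\]
\end{proof}

\subsection{Time averages of divergences}

A divergence in the directions of the noise has small time averages. The proof is the forward and backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lem:LZ}
Let $\Phi:\X\to E$ be locally Lipschitz, with $\nabla_p\Phi$ continuous, and suppose that $\Phi=\sigma\phi$. For $m\ge2$,
\[
\Big\|\int_0^t\nabla_p^*\Phi(Z_s)\,ds\Big\|_{L^m(\Pro_\mu)}\le C_m\sqrt t\,\|\phi\|_{L^m(\mu)} .
\]
\end{lemma}

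\begin{proof}
For $\varepsilon>0$ let $\tau=(\sigma\sigma\tr+\varepsilon)^{-1}\Phi$. It has the same regularity as $\Phi$, and $|\sigma\tr\tau|\le|\phi|$. Let $I^+$ and $I^-$ be the limits in probability of the Riemann sums for $\int_0^t\tau(Z_s)\cdot dp_s$, with $\tau$ evaluated at the left and at the right endpoints respectively. Since $q$ has finite variation,
\[
I^--I^+=2\int_0^t\operatorname{div}_p(\sigma\sigma\tr\tau)(Z_s)\,ds .
\]
Now $I^+$ is an It\^o integral, and $-I^-$ is the corresponding integral for the reversed process $(Z_{t-s})_{s\le t}$. By Proposition \ref{prop:first}, the reversed process solves \eqref{sde} with the sign of the Hamiltonian terms changed. Hence
\begin{align*}
I^+&=\mathcal M_t+\int_0^t\tau\cdot(-\nabla V-\sigma\sigma\tr p)\,ds,\\
-I^-&=\widehat{\mathcal M}_t+\int_0^t\tau\cdot(\nabla V-\sigma\sigma\tr p)\,ds,
\end{align*}
where $\mathcal M$ and $\widehat{\mathcal M}$ are continuous local martingales for the forward and backward filtrations. Both have bracket $2\int_0^t|\sigma\tr\tau|^2(Z_s)\,ds$ at time $t$. Adding the two identities gives
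\[
2\int_0^t\nabla_p^*(\sigma\sigma\tr\tau)(Z_s)\,ds=\mathcal M_t+\widehat{\mathcal M}_t .
\]
Burkholder's inequality and stationarity give the stated bound with $\sigma\sigma\tr\tau$ in place of $\Phi$.

As $\varepsilon\to0$, the contractions $\sigma\sigma\tr(\sigma\sigma\tr+\varepsilon)^{-1}$ converge pointwise to the projection onto the range of $\sigma(q)$. This range contains $\Phi$ and its derivatives in $p$. So $\nabla_p^*(\sigma\sigma\tr\tau)\to\nabla_p^*\Phi$ pointwise and locally boundedly, and Fatou's lemma concludes.
\end{proof}

\subsection{Rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
(i) Condition \eqref{S} implies case (a) of Theorem \ref{thm:main}, so $\G$ has full measure. Choose $G\in C_c^\infty(\G)$ with $0\le G\le1$ and $1-\mu_0(G)\le e^{-\sup V}/64$. Let $K$ be its support, and put $g=e^V(G-\mu_0(G))$. Since $V\ge0$,
\begin{equation}\label{indic}
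\un_{K^c}\le e^V(1-G)\le\tfrac1{64}-g .
\end{equation}

Take $\xi$, $\psi$ and $R$ from Proposition \ref{prop:corr}, and let $f=e^V\psi$. From \eqref{gen} we compute
\[
\Lc f=e^V\,p\cdot\nabla_q\psi+\nabla_p^*\big(f\nabla V-\sigma\sigma\tr\nabla_pf\big).
\]
Therefore
\[
g=\Lc f+\nabla_p^*\Phi+e^VR,\qquad\text{with}\quad\Phi=e^VM\xi-f\nabla V+\sigma\sigma\tr\nabla_pf .
\]
By \eqref{S}, $\Phi=\sigma\phi$ with $|\phi|\le C(|\xi|+|f|+|\nabla_pf|)$. For every $m$, the functions $f$, $\nabla_pf$ and $\phi$ have norm at most $C_mT^3$ in $L^m(\mu)$.

The function $f$ is $C^1$ in $q$ on $\X$ and smooth in $p$. By It\^o's formula, $\int_0^t\Lc f(Z_s)\,ds$ is $f(Z_t)-f(Z_0)$ minus a martingale with bracket $2\int_0^t|\sigma\tr\nabla_pf|^2(Z_s)\,ds$. Burkholder's inequality, Lemma \ref{lem:LZ} and stationarity give, for $t\ge1$,
\[
\Big\|\frac1t\int_0^t(\Lc f+\nabla_p^*\Phi)(Z_s)\,ds\Big\|_{L^m(\Pro_\mu)}\le\frac{C_mT^3}{\sqrt t},\qquad
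\E_\mu\Big|\frac1t\int_0^t(e^VR)(Z_s)\,ds\Big|\le CT^{2-N}.
\]
By \eqref{indic} and Markov's inequality,
\[
\Pro_\mu\big(J_K(t)>1/32\big)\le C_m\big(T^3t^{-1/2}\big)^m+CT^{2-N}.
\]
We may assume $\alpha>0$. Choose $T=t^{\alpha/(N-2)}$. Since $\alpha/(N-2)<1/6$, the right-hand side is $O(t^{-\alpha})$ for large $m$. Proposition \ref{prop:coupling} and the monotonicity of $\Delta$ give the result.

(ii) Choose $\varepsilon>0$ with $L/N-4\varepsilon>r_c$. Consider the states in which, up to a common translation, the last coordinate of $q_j$ is within $\varepsilon$ of $jL/N$, and the last coordinate of $p_j$ is at most $\varepsilon/t$ in absolute value, for every $j$. They form a set of measure at least $ct^{-(N-1)}$. From such a state the particles move freely in separate layers until time $t$. So $P_t(z,\cdot)$ is a Dirac mass, at distance $1$ from $\mu$.
\end{proof}

\section{Discussion}\label{sec:disc}

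Theorem \ref{thm:main} justifies the use of trajectory averages in DPD. In cases (a) and (b), the time average of any $\mu$-integrable observable converges almost surely to its Gibbs average, from almost every initial state. When the model serves as a thermostat for another potential, one only has to check that the Hamiltonian motion cannot keep all the particles apart forever on a set of positive measure. The amplitude of the noise plays no role.

Theorem \ref{thm:rate} also gives error bars. The function $\Delta$ is the absolute regularity coefficient of the stationary process, and under \eqref{S} it is integrable when $N\ge9$. Ibragimov's theorem for bounded stationary sequences with summable mixing coefficients \cite{Ib} then gives a central limit theorem for the time average of every bounded observable.

Several questions are left open. In the dilute regime, our bounds place the decay exponent between $(N-2)/6$ and $N-1$ but do not determine it. Above the packing density we do not know whether $\Delta$ decays exponentially; a proof would have to control the escape from the flat states of Remark \ref{rem:flat}. We give no rate for potentials that violate \eqref{S}, and our constants are not uniform in the number of particles.

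\end{document}
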